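\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Rv}{\mathcal{R}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CR}{CR}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Tightness and limit laws for the maximal nesting of conformal loop ensembles}
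\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\kappa\in(8/3,8)$ we determine, up to a tight error, the largest number of loops of a nested $\mathrm{CLE}_\kappa$ that surround a common disc of radius $\eps$. The centering has an explicit $\log\log(1/\eps)$ correction, and the limit laws are discretizations of a randomly shifted Gumbel law. This answers a question of Miller, Watson and Wilson.
\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $\kappa\in(8/3,8)$ and a bounded simply connected domain $D\subset\C$. The conformal loop ensemble $\mathrm{CLE}_\kappa$ in $D$ is a random countable family of non-crossing loops with a conformally invariant law \cite{Sh09,SW12}. We work with its nested version. Let $\U_0=\{D\}$, and let $\U_1$ be the family of regions enclosed by the outermost loops. For $\kappa\le4$ these are the interiors of the loops. For $\kappa>4$ a loop touches itself, and we take all components of its complement around which it winds. Every member of $\U_1$ contains an independent $\mathrm{CLE}_\kappa$. The regions enclosed by their outermost loops form $\U_2$, and so on. The largest number of loops surrounding a disc of small radius $\eps$ is
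\[
M(\eps)=\max\{n:\text{ some member of $\U_n$ contains an open disc of radius $\eps$}\}.
\]

The loops around one fixed point are described by a random walk. From one generation to the next, the logarithm of the conformal radius seen from that point decreases by i.i.d.\ amounts. Schramm, Sheffield and Wilson \cite{SSW09} showed that such a decrement $T$ has a density, and that for $s\ge2$
\begin{equation}\label{e:SSW}
\Phi(s):=\log\E\, e^{(2-s)T}=\log\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2-8(s-2)/\kappa}\,\big)} .
\end{equation}
There is a unique $\theta>2$ with $\theta\Phi'(\theta)=\Phi(\theta)$, see Section~\ref{s:cascades}. We set
\begin{equation}\label{e:centering}
v=-\frac{\Phi(\theta)}{\theta},\qquad
m_\eps=\frac1v\Big(\log\frac1\eps-\frac{3}{2\theta}\log\log\frac1\eps\Big),\qquad
\eps_n=e^{-vn}\,n^{-3/(2\theta)} .
\end{equation}
For example, $m_\eps\approx0.711\log\frac1\eps-0.237\log\log\frac1\eps$ when $\kappa=4$.

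Miller, Watson and Wilson \cite{MWW16} found the first order $v^{-1}\log(1/\eps)$ of $M(\eps)$. They asked whether, as for the discrete Gaussian free field, a correction of order $\log\log(1/\eps)$ makes $M(\eps)$ tight, or even convergent in law.

\subsection{Main results}
Our first theorem settles both parts of this question.

\begin{theorem}\label{t:main}
For every $\kappa\in(8/3,8)$, the variables $M(\eps)-m_\eps$ are tight as $\eps\downarrow0$. More precisely, there are a constant $C_*=C_*(\kappa)\in(0,\infty)$ and a random variable $Z(D)\in(0,\infty)$ such that
\[
\lim_{\eps\downarrow0}\ \sup_{n\in\mathbb Z}\Big|\PP(M(\eps)<n)-\E\exp\big(-C_*v^{3/2}Z(D)\,e^{-\theta v(n-m_\eps)}\big)\Big|=0 .
\]
\end{theorem}

Thus $M(\eps)-m_\eps$ converges in law along any sequence on which $m_\eps$ converges modulo $1$. It has no limit as $\eps\downarrow0$, because it takes values in $\mathbb Z-m_\eps$. This rounding effect disappears if one fixes the number of loops and asks for the largest disc. Let
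\[
O_n=\bigcup_{U\in\U_n}U,\qquad R_n(z)=\dist(z,\C\setminus O_n),\qquad \rho_n=\max_zR_n(z),
\]
so that $M(\eps)\ge n$ if and only if $\rho_n\ge\eps$. The next theorem gives the limit law of $\rho_n/\eps_n$, and also describes where the largest discs lie.

\begin{theorem}\label{t:radius}
There is a random measure $Z$ on $D$, determined by the loops, with $0<Z(D)<\infty$ almost surely, such that for every continuous $t\colon\overline D\to\R$,
\begin{equation}\label{e:limit}
\lim_{n\to\infty}\PP\big(R_n(z)\le\eps_ne^{t(z)}\ \ \forall z\in D\big)=\E\exp\Big(-C_*\int_De^{-\theta t}\,dZ\Big).
\end{equation}
If $f$ maps $D$ conformally onto a bounded domain, the measure associated with the image ensemble is $f_*(|f'|^\theta Z)$. Finally, with $\CR$ denoting the conformal radius,
\begin{equation}\label{e:tail}
\lim_{y\to\infty}\frac{e^{\theta y}}{\theta y}\,\lim_{n\to\infty}\PP(\rho_n>\eps_ne^y)=C_*\int_D\CR(z;D)^{\theta-2}\,dz .
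\end{equation}
\end{theorem}

Formula \eqref{e:SSW} serves only to make $\theta$ and $v$ explicit. We prove both theorems for all conformally invariant nested families of domains that satisfy three qualitative assumptions, listed in Section~\ref{s:cascades}.

\subsection{Earlier work}
Conformal loop ensembles describe the scaling limits of critical interfaces, such as those of percolation \cite{CN06} and of the Ising model \cite{BH19}. The work closest to ours is \cite{MWW16}. It computes the Hausdorff dimension of the set of points with a given nesting rate, and $1/v$ is the largest possible rate, called $\nu_{\max}$ there. The centered nesting numbers converge to a random distribution \cite{MWW15}. We are not aware of an earlier result on $M(\eps)$ beyond the first order.

Logarithmic corrections and randomly shifted Gumbel limits were first found for branching Brownian motion \cite{Br83,LS87}. For branching random walks the correction is due to \cite{ABR09,HS09}, and the limit law to A\"id\'ekon \cite{Ai13}. For the planar discrete Gaussian free field, tightness, convergence in law and conformal covariance of the shift were proved in \cite{BZ12}, \cite{BDZ16} and \cite{BL20} respectively; see \cite{DRZ17} for more general Gaussian fields. These results do not apply to nesting. The field is not Gaussian, and the logarithmic sizes of the loops do not form a branching random walk, because the sizes of the children of a loop depend on its shape.

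Several of our tools come from this literature. The change of measure along a spine is that of \cite{Ly97}, and the truncation of the derivative martingale is that of \cite{BK04}. Martingales built from the conformal radii of nested loops, including a derivative martingale, were used by Aru, Powell and Sep\'ulveda \cite{APS20} to construct Liouville measures from level sets of the free field. From \cite{Ai13} we take the barrier with two levels, the argument for inserting it, the idea of writing a tail probability as an expectation along the spine, and one random walk lemma. The passage from a sharp tail estimate to a limit law follows \cite{Ai13,BDZ16}.

\subsection{Outline of the proof}
Instead of counting loops, we measure sets of points by the hyperbolic area of the regions of generation $n$. First moments then become exact random walk expectations, whatever the shapes of the regions. Moreover, a single point forces a set of hyperbolic area of order one to follow the same trajectory, up to a bounded error. This is enough to insert a barrier and to obtain an upper bound that is uniform over all domains (Section~\ref{s:upper}).

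The main step is a sharp estimate for $\PP(\rho_n>\eps_n)$ when $D$ is small (Section~\ref{s:sharp}). We write a smoothed version of this probability as a first moment, by spreading unit mass over the points near which a large disc is found. The resulting weight depends on the whole ensemble, and the shapes now matter. We control them through \emph{good indices}: generations whose region contains a slightly later one in a fixed hyperbolic ball. Good indices remain frequent under the barrier conditioning, and they have two consequences. First, together with the repulsion of the walk from the barrier, they exclude large discs that branch off early. Second, they make the conformal map accumulated in the distant past almost affine on the relevant set. The weight is then close to a function of boundedly many final steps, and a ballot theorem gives its asymptotics.

The limit law follows by applying this estimate in the regions of a fixed large generation. The ballot estimates are proved in Section~\ref{s:ballot}.

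\subsection{A conjecture}
We expect that the choice of the inradius as the measure of size affects only the constant.

\begin{conjecture}
For $\mathrm{CLE}_\kappa$ there is $C'\in(0,\infty)$ such that for all $y\in\R$,
\[
\lim_{n\to\infty}\PP\Big(\sup_{U\in\U_n}\diam U\le\eps_ne^y\Big)=\E\exp\big(-C'Z(D)e^{-\theta y}\big).
\]
\end{conjecture}

Our first moment bounds do not detect long and very thin regions, so a proof would need a quantitative estimate on their probability.

\section{Set-up and tools}

\subsection{Notation}
A \emph{domain} is a non-empty, bounded, simply connected open subset of $\C$, and $\D$ is the unit disc. We write $\br x=1+\max(x,0)$. Constants $c,C$ are positive and may differ between occurrences. They depend only on the model and on the parameters shown as subscripts, and never on $D$.

If $F\colon\D\to U$ is conformal and $F(0)=z$, then $\CR(z;U)=|F'(0)|$. We use Koebe's theorems in the form
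\begin{gather}
\dist(z,\partial U)\le\CR(z;U)\le4\dist(z,\partial U),\label{e:koebe1}\\
\diam F(B(0,q))\le C_q|F'(0)|\quad(q<1),\qquad
\Big|\frac{F'(w)}{F'(0)}-1\Big|\le C|w|\quad(|w|\le\tfrac12).\label{e:koebe2}
\end{gather}

\subsection{Conformal cascades}\label{s:cascades}
Let $\U$ be a random family of disjoint domains in $\D$ whose law is invariant under the conformal automorphisms of $\D$. The associated \emph{cascade} in a domain $D$ starts from $\U_0=\{D\}$. To obtain $\U_{n+1}$, we map an independent copy of $\U$ conformally into each member of $\U_n$. By invariance, the choice of the maps does not affect the law, which we denote by $\PP_D$ or $\PP$. Let $\F_n=\sigma(\U_0,\dots,\U_n)$, and for $z\in O_n$ let $U_n(z)$ be the member of $\U_n$ containing $z$. We make the following assumptions on the cascade in $\D$.
\begin{itemize}
\item[(A1)] Almost surely, $0\in O_1$ and $\U_1$ has at least two members.
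\item[(A2)] The law of $T=-\log\CR(0;U_1(0))\ge0$ has no atoms.
\item[(A3)] There are $k_0\ge1$ and $q<1$ with $\PP(U_{k_0}(0)\subset B(0,q))>0$.
\end{itemize}
Nested $\mathrm{CLE}_\kappa$ is such a cascade. For (A1) and (A2) see \cite{Sh09,SSW09}. If $\kappa\le4$, the loops do not touch $\partial\D$ \cite{SW12}, which gives (A3) with $k_0=1$. If $\kappa>4$, then almost surely only finitely many loops have diameter above any given positive number \cite{MS17}. Hence $\diam U_k(0)\to0$, and (A3) holds again.

From now on we use only (A1)--(A3). Let $\Phi(s)=\log\E e^{(2-s)T}$ for $s\ge2$, and let $t_0$ be the essential infimum of $T$. As $s\to\infty$, the quantity $\Phi(s)+st_0$ is $o(s)$, and it tends to $-\infty$ by (A2). So $\Phi(s)/s+t_0$ is non-negative at $s=2$, is negative for large $s$, and tends to zero. It therefore attains its minimum at some $\theta>2$, where $\theta\Phi'(\theta)=\Phi(\theta)$. This solution is unique because $s\Phi'-\Phi$ has derivative $s\Phi''>0$. We define $v=-\Phi'(\theta)>0$, $m_\eps$ and $\eps_n$ by \eqref{e:centering}.

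\subsection{Trajectories and hyperbolic area}
For $z\in O_n$ put
\[
r_n(z)=\CR(z;U_n(z)),\qquad X_n(z)=-\theta\log\big(e^{vn}r_n(z)\big),\qquad \mu_n(dz)=\one_{O_n}(z)\,r_n(z)^{-2}\,dz .
\]
With $b_n=\frac32\log n$ we have
\begin{equation}\label{e:ratio}
r_n/\eps_n=e^{-(X_n-b_n)/\theta}.
\end{equation}
On $D$ we use the measure $\lambda=e^{-X_0}\mu_0=r_0^{\theta-2}\,dz$ and the integrals
\[
W(D)=\lambda(D),\qquad I(D)=\int X_0\,d\lambda,\qquad A(D)=\int\br{X_0}\,d\lambda .
\]
They are finite because $\theta>2$. Let $c_0=\theta\log8$.

\begin{lemma}\label{l:ball}
Let $z\in O_n$ and $B=B(z,R_n(z)/2)$. Then $\mu_n(B)\ge\pi/144$, and $|X_k(w)-X_k(z)|\le c_0$ for all $w\in B$ and $k\le n$.
\end{lemma}

\begin{proof}
Since $R_k\ge R_n$, we have $R_k(w)/R_k(z)\in[\frac12,\frac32]$. By \eqref{e:koebe1}, $r_k(w)/r_k(z)\in[\frac18,6]$ and $r_n(w)\le6R_n(z)$.
\end{proof}

\subsection{Random walks}
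Let $X$ be a centered non-lattice random walk with finite variance, with law $\Q_x$ when started at $x$. We need two classical facts. First \cite{Ko76},
\begin{equation}\label{e:kozlov}
\Q_x\big(\min_{k\le m}X_k\ge0\big)\le C\br x(m+1)^{-1/2}.
\end{equation}
Second, the renewal function
\begin{equation}\label{e:renewal}
h_0(x)=\sum_{j\ge0}\Q_x\big(X_j\ge0,\ X_j<X_i\ \forall i<j\big)
\end{equation}
is increasing, asymptotically linear, and harmonic for the walk killed below $0$ \cite{Ta89}. We let $h$ be the multiple of $h_0$ with $h(x)/x\to1$ as $x\to\infty$.

\section{Random walk representation}

\subsection{The spine}
Fix $z\in D$, and let $F_0\colon\D\to D$ be conformal with $F_0(0)=z$ and $F_0'(0)>0$. Let $\omega_1,\omega_2,\dots$ be i.i.d.\ copies of $\U$. We call the members of $\omega_j$ that do not contain $0$ its \emph{side domains}. We include in the data $\omega_j$ an independent cascade in each side domain. Let $g_j$ be the conformal map from $\D$ onto the remaining member, with $g_j(0)=0$ and $g_j'(0)=e^{-T_j}>0$, and put
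\[
F_j=F_0\circ g_1\circ\dots\circ g_j .
\]
We realize the cascade in $D$ by mapping $\omega_{j+1}$ into $U_j(z)=F_j(\D)$ with $F_j$. Then $\U_0,\dots,\U_n$ are functions of $\omega_1,\dots,\omega_n$, and $X_j(z)-X_{j-1}(z)=\theta(T_j-v)$.

Let $\Q$ be the law under which the $\omega_j$ are i.i.d.\ with density $e^{(2-\theta)T_j-\Phi(\theta)}$ relative to their original law. We write $\Q_x$ to record that $X_0(z)=x$, and we use the same symbol for expectations. The tilt does not change the conditional law of the cascades in the side domains. Under $\Q$, the steps of $X=X(z)$ are centered, since $\Q[T_j]=-\Phi'(\theta)=v$. They are atomless and at least $-\theta v$, and they have an exponential moment because $\theta>2$.

On $\sigma(\omega_1,\dots,\omega_n)$ we have $d\PP/d\Q=(r_0/r_n)^{\theta-2}e^{-\theta vn}=r_0^{\theta-2}r_n^2e^{X_n}$. By Fubini's theorem, for every non-negative $\F_n$-measurable field $Y(z)$,
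\begin{equation}\label{e:mto}
\E\int Y(z)\,\mu_n(dz)=\int_D\Q_{X_0(z)}\big[e^{X_n}Y(z)\big]\,\lambda(dz).
\end{equation}

\subsection{Good indices}
Call $i\ge0$ \emph{good} if $g_{i+1}\circ\dots\circ g_{i+k_0}(\D)\subset B(0,q)$. By (A3) this has positive probability under $\Q$. Indices at mutual distance at least $k_0$ are good independently, so for $0\le w\le j$,
\begin{equation}\label{e:nogood}
\Q\big(\text{no index in $[j-w,j-k_0]$ is good}\big)\le Ce^{-cw}.
\end{equation}
If $i$ is good and $j\ge i+k_0$, then $U_j(z)\subset F_i(B(0,q))$, and \eqref{e:koebe2} gives
\begin{equation}\label{e:diam}
\diam U_j(z)\le Cr_i(z)=Ce^{-vi-X_i/\theta}.
\end{equation}

\subsection{The limiting measure}
Consider the measures
\[
W_k=e^{-X_k}\mu_k,\qquad Z_k=X_ke^{-X_k}\mu_k,\qquad A_k=\br{X_k}e^{-X_k}\mu_k,
\]
and the events $\Ev_a=\{X_k(z)\ge-a\ \ \forall k\ge0,\ z\in O_k\}$ for $a\ge0$. For each $z$, the step $T_{k+1}$ is independent of $\F_k$. Since $\E e^{(2-\theta)T+\theta v}=1$, the process $W_k(D)$ is a non-negative martingale. By Lemma~\ref{l:ball},
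\begin{equation}\label{e:supW}
\sup_ze^{-X_k(z)}\le CW_k(D).
\end{equation}
Doob's inequality therefore gives
\begin{equation}\label{e:early}
\PP(\Ev_a^c)\le Ce^{-a}W(D).
\end{equation}

\begin{lemma}\label{l:Z}
Almost surely $W_k(D)\to0$, $\inf_zX_k(z)\to\infty$, and $Z_k$ converges weakly on $\overline D$ to a finite non-negative measure $Z$ with $Z(\partial D)=0$. Under a conformal map $f$ onto another domain, $Z$ becomes $f_*(|f'|^\theta Z)$.
\end{lemma}

\begin{proof}
By \eqref{e:mto} and \eqref{e:kozlov}, $\E[W_k(D);\Ev_a]\le C_aA(D)k^{-1/2}$. With \eqref{e:early}, this shows that the martingale $W_k(D)$ has limit zero. The second claim then follows from \eqref{e:supW}.

For continuous $\varphi\ge0$ on $\overline D$, the harmonicity of $h$ shows that
\[
\int\varphi\,h(X_k+a)\,\one\{\min_{j\le k}X_j\ge-a\}\,dW_k
\]
is a non-negative martingale, so it converges. On $\Ev_a$ the indicator equals one, and $h(X_k+a)/X_k\to1$ uniformly. Hence $\int\varphi\,dZ_k$ has the same limit there. The measures $Z_k$ are non-negative for large $k$. Using a countable dense set of functions $\varphi$ and letting $a\to\infty$, we obtain weak convergence. By Fatou's lemma, $\E[\int\varphi\,dZ;\Ev_a]\le\int_D\varphi\,h(X_0+a)\,d\lambda$, which gives $Z(\partial D)=0$.

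Finally, $\CR(f(z);f(U))=|f'(z)|\CR(z;U)$. So $f$ carries $\mu_k$ to the corresponding measure of the image cascade, and replaces $X_k$ by $X_k-\theta\log|f'|$. Since $W_k(D)\to0$, the last claim follows by testing against compactly supported functions.
\end{proof}

The next lemma shows that regions of large diameter carry a negligible part of these measures.

\begin{lemma}\label{l:large}
For $\delta>0$, let $B_k(\delta)$ be the sum of $A_k(U)$ over all $U\in\U_k$ with $e^{vk}\diam U>\delta$. Then $B_k(\delta)\to0$ in probability as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:mto},
\[
\E[B_k(\delta);\Ev_a]\le\int\Q_{X_0(z)}\Big[\br{X_k};\ \min_{j\le k}X_j\ge-a,\ e^{vk}\diam U_k(z)>\delta\Big]\lambda(dz).
\]
Write $x=X_0(z)$. By \eqref{e:nogood} and the Cauchy--Schwarz inequality, the event that no index in $[k-k^{1/8},k-k_0]$ is good contributes at most $C\br x\sqrt k\,e^{-ck^{1/8}}$ to the integrand. Otherwise, \eqref{e:diam} forces $X_i\le C_\delta k^{1/8}$ for some $i$ in this interval. By the Markov property at time $i$ and \eqref{e:kozlov}, each $i$ contributes at most $C_{\delta,a}\br xk^{1/8-1/2}$. There are at most $k^{1/8}$ values of $i$, so $\E[B_k(\delta);\Ev_a]\le C_{\delta,a}A(D)k^{-1/4}$ for large $k$. We conclude with \eqref{e:early}.
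\end{proof}

\section{Upper bound on the largest disc}\label{s:upper}

\subsection{Preliminaries}
Write $\Ev=\Ev_0$. Let $\Gamma\subset\R^{m+1}$ be a set of trajectories, and let $\Gamma^+$ be its closed $c_0$-neighborhood in the maximum norm. Lemma~\ref{l:ball}, Markov's inequality and \eqref{e:mto} give
\begin{equation}\label{e:first}
\PP\big(\Ev,\ \exists z:(X_k(z))_{k\le m}\in\Gamma\big)\le C\int\Q_{X_0(z)}\Big[e^{X_m};\ (X_k)_{k\le m}\in\Gamma^+,\ \min_{k\le m}X_k\ge0\Big]\lambda(dz).
\end{equation}
We estimate the right-hand side with the following ballot bound, which is proved in Section~\ref{s:ballot}.

\begin{lemma}\label{l:ballot1}
For all $m\ge0$ and all real $x,y,\beta,\beta'$,
\[
\Q_x\big(X_k\ge\beta\ \ \forall k\le\tfrac m8,\ \ X_k\ge\beta'\ \ \forall k\in[\tfrac{7m}8,m],\ \ X_m\in[y,y+1]\big)\le\frac{C\br{x-\beta}\br{y-\beta'}}{(m+1)^{3/2}} .
\]
\end{lemma}

For an integer $K\ge1$ we define the barrier event
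\[
G=G_{n,K}=\big\{X_k\ge0\ \ \forall k\le n,\quad X_k\ge b_n-K\ \ \forall k\in[\tfrac n2,n],\quad X_n\le b_n+c_0\big\}.
\]
By Lemma~\ref{l:ballot1},
\begin{equation}\label{e:G}
\Q_x(G)\le C_K\br xn^{-3/2}.
\end{equation}
The first condition in $G$ holds at every point on $\Ev$. The third holds wherever $R_n(z)>\eps_n/4$, by \eqref{e:ratio}. It remains to insert the second.

\subsection{The late barrier}
Let $\Lv_{n,K}$ be the event that some $z$ with $R_n(z)>\eps_n/4$ satisfies $\min_{n/2\le k\le n}X_k(z)<b_n-K$.

\begin{lemma}\label{l:late}
For all $n,K\ge1$ we have $\PP(\Ev\cap\Lv_{n,K})\le CA(D)/K$.
\end{lemma}

\begin{proof}
We may assume $b_n\ge K$, since otherwise the event is empty. For $z$ as in the definition, let $j\in[n/2,n]$ be a time at which the minimum is attained. Let $i\ge K$ be the integer with $X_j(z)\in[b_n-i-1,b_n-i)$. We distinguish three cases.

\emph{Case 1: $j\ge3n/4$ and $n-j\le i^8$.} We apply \eqref{e:first} with $m=j$, and Lemma~\ref{l:ballot1} with $\beta=0$ and $\beta'=b_n-i-1-c_0$. This is allowed because $7j/8\ge n/2$. A given pair $(i,j)$ then occurs with probability at most $CA(D)e^{b_n-i}n^{-3/2}=CA(D)e^{-i}$. The sum over $j$ and $i\ge K$ is at most $CA(D)/K$.

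\emph{Case 2: $j\ge3n/4$ and $n-j>i^8$.} We apply \eqref{e:first} with $m=n$, where $e^{X_n}\le Cn^{3/2}$. As in Case 1, the trajectory up to time $j$ has probability at most $C\br xn^{-3/2}$. After time $j$ it starts at bounded distance from $\beta'$, stays above $\beta'$, and ends below $b_n+2c_0$. By Lemma~\ref{l:ballot1} this has probability at most $Ci^2(n-j)^{-3/2}$. Summing over $j$ gives $CA(D)i^{-2}$, and summing over $i\ge K$ gives $CA(D)/K$.

\emph{Case 3: $j<3n/4$.} We apply \eqref{e:first} with $m=n$ and keep only the conditions $\min X\ge0$, $X_j\le b_n+c_0$ and $X_n\le b_n+2c_0$. By Lemma~\ref{l:ballot1}, the parts before and after time $j$ have probabilities at most $C\br xb_n^2n^{-3/2}$ and $Cb_n^3n^{-3/2}$. The sum over $j$ is at most $CA(D)b_n^5n^{-1/2}\le CA(D)/b_n\le CA(D)/K$.
\end{proof}

\subsection{Completion of the upper bound}

\begin{theorem}\label{t:upper}
For every domain $D$ and every $n\ge1$,
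\begin{equation}\label{e:upper}
\PP_D(\rho_n>\eps_n/4)\le CA(D).
\end{equation}
Moreover, consider cascades in disjoint domains that all lie in a set of diameter $\delta$. Then for $s>0$,
\begin{equation}\label{e:upper2}
\PP(\rho_n>s\text{ in at least one of them})\le C(\delta\eps_n/s)^2 .
\end{equation}
\end{theorem}

\begin{proof}
If $\rho_n>\eps_n/4$ and $\Ev\setminus\Lv_{n,1}$ occurs, then some point satisfies $G_{n,1}$. By \eqref{e:first} and Lemma~\ref{l:ballot1} this has probability at most $CA(D)$. Together with \eqref{e:early} and Lemma~\ref{l:late}, this proves \eqref{e:upper}.

For \eqref{e:upper2} we may rescale so that $s=\eps_n/4$, and then assume $\delta\le1$. In this case $r_0\le4$, so $\br{X_0}r_0^{\theta-2}\le C$. The sum of $A(\cdot)$ over the domains is thus at most a constant times their total area, and we apply \eqref{e:upper}.
\end{proof}

\section{Sharp tail and convergence in law}\label{s:sharp}

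For numbers $p_n(D)$ indexed by integers $n$ and domains $D$, define
\[
\|p\|=\lim_{\delta\downarrow0}\ \sup_{\diam D\le\delta}\ \limsup_{n\to\infty}\frac{|p_n(D)|}{I(D)} .
\]
This satisfies the triangle inequality. If $\diam D\le\delta$, then $X_0\ge\theta\log\frac1{4\delta}$ on $D$. Hence
\begin{equation}\label{e:norms}
\|I\|=1,\qquad\|W\|=\|A-I\|=\Big\|\int h(X_0)\,d\lambda-I\Big\|=0 .
\end{equation}
Most of this section is devoted to the following estimate.

\begin{theorem}\label{t:sharp}
There is $C_*\in(0,\infty)$ such that $\|\PP_D(\rho_n>\eps_n)-C_*I(D)\|=0$.
\end{theorem}

We need three more ballot estimates, also proved in Section~\ref{s:ballot}. Write $d_j=\min(j,n-j)$.

\begin{lemma}\label{l:ballot2}
Let $K\ge1$, $n\ge8$ and $x\ge0$.
\begin{itemize}
\item[(a)] For $0<j<n$,
\[
\Q_x\big(G,\ X_j<b_n\one_{j\ge n/2}+d_j^{1/7}\big)\le C_K\br xn^{-3/2}d_j^{-21/20}.
\]
\item[(b)] Let $d\ge1$. If an event $B$ depends only on the $\omega_k$ with $k\le d$ or $n-d<k\le n$, then
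\[
\Q_x(G\cap B)\le C_K\br xn^{-3/2}d^{3/2}\,\Q(B)^{1/2}.
\]
\item[(c)] Let $L\ge0$ be an integer, and let $\varphi\colon[-K,\infty)\to[0,\infty)$ be continuous with compact support. There is $\Lambda\in[0,\infty)$, independent of $x$ and positive unless $\varphi\equiv0$, such that
\[
\lim_{n\to\infty}n^{3/2}\,\Q_x\Big[\varphi(X_{n-L}-b_n);\ \min_{k\le n-L}X_k\ge0,\ \min_{n/2\le k\le n-L}X_k\ge b_n-K\Big]=\Lambda h(x).
\]
\end{itemize}
\end{lemma}

\subsection{The tail as a first moment}
Fix a Lipschitz function $\psi\colon[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Let $\chi(s)=\min(1,\max(4s-1,0))$. For a bounded open set $O$, write $R_O=\dist(\cdot,\C\setminus O)$ and
\[
H(O)=\frac{\psi(\max R_O)\,\chi(R_O(0))}{\int\chi(R_O(w))\,dw},
\]
with $H(O)=0$ if the numerator vanishes. If $\max R_O\ge1$, then $\chi(R_O)=1$ on a disc of radius $\frac12$. So $0\le H\le4/\pi$. By construction, $\int H(O-w)\,dw=\psi(\max R_O)$. For $z\in O_n$ put
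\[
Y(z)=e^{(1-2/\theta)(X_n(z)-b_n)}\,H\big((O_n-z)/\eps_n\big).
\]
This vanishes unless $R_n(z)>\eps_n/4$, and in particular $Y\le C$. By \eqref{e:ratio},
\[
\psi(\rho_n/\eps_n)=\int e^{b_n-X_n}\,Y\,d\mu_n .
\]
Restricting the integral to the points that satisfy $G$ can only decrease it, and does not change it on $\Ev\setminus\Lv_{n,K}$. So \eqref{e:mto}, \eqref{e:early} and Lemma~\ref{l:late} give
\begin{equation}\label{e:formula}
0\le\E\,\psi(\rho_n/\eps_n)-\int n^{3/2}\,\Q_{X_0(z)}[Y;G]\,\lambda(dz)\le CW(D)+\frac{CA(D)}K .
\end{equation}

\subsection{Excluding early branching}
We now fix $z$ and work under $\Q_x$, where $x=X_0(z)\ge0$. For an integer $\ell\ge3$, let $\Rv$ be the event that both of the following hold:
\begin{itemize}
\item[(R1)] $X_j\ge b_n\one_{j\ge n/2}+d_j^{1/7}$ whenever $d_j\ge\ell/2$;
\item[(R2)] the interval $[j-d_j^{1/8},j-k_0]$ contains a good index whenever $d_j\ge\ell$.
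\end{itemize}
Let $\Cv$ be the event that $R_n(w)>\eps_n/4$ for some $w\notin U_{n-\ell}(z)$.

\begin{lemma}\label{l:local}
There is a function $\gamma(\ell)$, tending to zero as $\ell\to\infty$, such that for $n\ge8\ell$,
\[
\Q_x\big(G\cap(\Rv^c\cup\Cv)\big)\le C_K\big(\gamma(\ell)+C_\ell(\diam D)^2\big)\br xn^{-3/2}.
\]
\end{lemma}

\begin{proof}
To bound the failure of (R1), we sum Lemma~\ref{l:ballot2}(a) over $j$. For the failure of (R2) at $j$, we use Lemma~\ref{l:ballot2}(b) with $d=2d_j$, together with \eqref{e:nogood}. This gives $C_K\br xn^{-3/2}d_j^{3/2}\exp(-cd_j^{1/8})$, which is again summable. By \eqref{e:G}, it remains to show that on $G\cap\Rv$ the conditional probability of $\Cv$ is at most $\gamma(\ell)+C_\ell(\diam D)^2$. Here we condition on everything except the cascades inside the side domains.

A point $w$ as in $\Cv$ lies in the image of a side domain of $\omega_{j+1}$, for some $0\le j<n-\ell$. For a given $j$ these images are disjoint and lie in $U_j(z)$. They carry ordinary cascades, which run for $m=n-j-1\ge1$ generations. By \eqref{e:upper2}, the index $j$ contributes at most
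\begin{equation}\label{e:side}
C\Big(\frac{\eps_m}{\eps_n}\diam U_j(z)\Big)^2\le C\Big(e^{vj}(n/m)^{3/(2\theta)}\diam U_j(z)\Big)^2 .
\end{equation}
The indices $j<\ell$ therefore contribute at most $C_\ell(\diam D)^2$ in total.

For $j\ge\ell$, take a good index $i$ as in (R2), and note that $d_i\ge d_j/2\ge\ell/2$. If $j\le3n/4$, then $n/m\le8$ and $X_i\ge d_i^{1/7}$. If $j>3n/4$, then $i\ge n/2$, so $X_i\ge b_n+d_i^{1/7}$, while $(n/m)^{3/(2\theta)}\le e^{b_n/\theta}$. In both cases \eqref{e:diam} bounds \eqref{e:side} by
\[
C\exp\Big(2vd_j^{1/8}-\frac2\theta(d_j/2)^{1/7}\Big).
\]
The sum of these terms over all $j$ with $d_j\ge\ell$ tends to zero as $\ell\to\infty$, uniformly in $n$.
\end{proof}

Let $\widehat O=\big((O_n\cap U_{n-\ell}(z))-z\big)/\eps_n$. Components of inradius at most $\frac14$ do not affect $H$. Hence
\begin{equation}\label{e:hat}
H\big((O_n-z)/\eps_n\big)=H(\widehat O)\quad\text{on }\Cv^c .
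\end{equation}
For $n\ge8\ell$, condition (R2) with $j=n-\ell$ provides a good index $i\ge n-2\ell$, and $X_i\ge b_n-K$ on $G$. So \eqref{e:diam} gives
\begin{equation}\label{e:hatdiam}
\diam\widehat O\le C_{K,\ell}\quad\text{on }G\cap\Rv .
\end{equation}

\subsection{Removing the distortion}
The set $\widehat O$ still depends on the entire spine, through the conformal maps. To remove this dependence, let $L=2^N\ell$ with $N$ a large integer, and let $n\ge8L$. The set
\[
\Omega=F_{n-L}^{-1}\big(O_n\cap U_{n-\ell}(z)\big)\subset g_{n-L+1}\circ\dots\circ g_{n-\ell}(\D)
\]
is a function of $\omega_{n-L+1},\dots,\omega_n$ alone. We replace $F_{n-L}$ by its linearization at $0$, and define
\[
\widetilde O=\frac{r_{n-L}}{\eps_n}\,\Omega=e^{vL-(X_{n-L}-b_n)/\theta}\,\Omega,\qquad
\widetilde Y=e^{(1-2/\theta)(X_n-b_n)}H(\widetilde O).
\]
On $G$ we have $\widetilde Y\le C$.

\begin{lemma}\label{l:linear}
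For large $N$ we have $|Y-\widetilde Y|\le C_{K,\ell,\psi}\,q^N$ on $(G\cap\Rv)\setminus\Cv$.
\end{lemma}

\begin{proof}
Let $i_0=n-\ell$, and let $i_p$ be a good index given by (R2) for $j=i_{p-1}$. Then $i_p+k_0\le i_{p-1}$ and $n-i_p\le2^p\ell$. So $g_{n-L+1}\circ\dots\circ g_{n-\ell}$ contains $N$ disjoint blocks, each of which maps $\D$ into $B(0,q)$. All the maps fix $0$, and the Schwarz lemma gives $\Omega\subset B(0,q^N)$.

The conformal map $f(u)=\big(F_{n-L}(\eps_nu/r_{n-L})-z\big)/\eps_n$ fixes $0$ and sends $\widetilde O$ onto $\widehat O$. By \eqref{e:koebe2}, $|f'-1|\le Cq^N$ on a disc containing the closure of $\widetilde O$. On this disc $f$ changes distances and areas by factors $1+O(q^N)$, and it sends $\partial\widetilde O$ onto $\partial\widehat O$. Therefore $R_{\widehat O}\circ f=(1+O(q^N))R_{\widetilde O}$ on $\widetilde O$.

By \eqref{e:hatdiam} and the Lipschitz continuity of $\psi$ and $\chi$, the numerators of $H(\widehat O)$ and $H(\widetilde O)$ differ by at most $C_{K,\ell,\psi}q^N$, and so do the denominators. If one numerator is non-zero, then both sets have inradius at least $\frac34$, so both denominators are at least $\pi/16$. The lemma now follows from \eqref{e:hat}.
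\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Step 1: The smoothed tail.}
The variable $\widetilde Y$ is a function of $y=X_{n-L}-b_n$ and of $\omega_{n-L+1},\dots,\omega_n$. This function is continuous in $y$ and does not depend on $n$, $z$ or $D$. For $y\ge-K$, we average over these last $L$ variables and set
\[
\varphi(y)=\Q\Big[\widetilde Y;\ \min_{n-L\le k\le n}X_k\ge b_n-K,\ X_n\le b_n+c_0\ \Big|\ X_{n-L}=b_n+y\Big].
\]
Since the steps are atomless, $\varphi$ is continuous by dominated convergence. Since they are at least $-\theta v$, it vanishes for $y>c_0+\theta vL$. Lemma~\ref{l:ballot2}(c) gives a constant $\Lambda=\Lambda(K,\ell,N,\psi)$ with $n^{3/2}\Q_x[\widetilde Y;G]\to\Lambda h(x)$ for all $x\ge0$. By \eqref{e:G} we may integrate this limit against $\lambda$. Combining it with \eqref{e:norms}, \eqref{e:formula} and Lemmas~\ref{l:local} and~\ref{l:linear}, we obtain
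\[
\big\|\E\,\psi(\rho_n/\eps_n)-\Lambda I\big\|\le\frac CK+C_K\gamma(\ell)+C_{K,\ell,\psi}\,q^N .
\]
We make the right-hand side tend to zero by choosing first $K$, then $\ell$, then $N$. As $\|I\|=1$, the corresponding constants $\Lambda$ form a Cauchy sequence. Their limit $C_\psi$ satisfies
\begin{equation}\label{e:Cpsi}
\big\|\E\,\psi(\rho_n/\eps_n)-C_\psi I\big\|=0 .
\end{equation}

\emph{Step 2: Bounds on $C_\psi$ that do not depend on $\psi$.}
By \eqref{e:upper}, $C_\psi\le C$. For a lower bound, take $K=\lceil c_0\rceil+1$ and $G'=G\cap\{X_n\le b_n-c_0\}$. Lemma~\ref{l:ballot2}(c) with $L=0$ gives $\liminf_nn^{3/2}\Q_x(G')\ge ch(x)$. By Lemma~\ref{l:local} we can fix $\ell$ such that, whenever $\diam D$ is small enough,
\[
\liminf_{n\to\infty}n^{3/2}\,\Q_x\big((G'\cap\Rv)\setminus\Cv\big)\ge\tfrac c2\,h(x).
\]
On this event $R_n(z)\ge r_n(z)/4\ge2\eps_n$, so the numerator of $H(\widehat O)$ equals one. The denominator is bounded above, by \eqref{e:hatdiam}. Thus $Y$ is bounded below there by a positive constant. The first inequality in \eqref{e:formula} and Fatou's lemma give $C_\psi\ge c$.

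\emph{Step 3: Removing the smoothing.}
For $s\in(1,2]$, choose $\psi$ equal to one on $[s,\infty)$. By scaling,
\[
\E_D\,\psi(\rho_n/\eps_n)\le\PP_D(\rho_n>\eps_n)\le\E_{sD}\,\psi(\rho_n/\eps_n).
\]
Also, for any $s>0$,
\begin{equation}\label{e:scaling}
I(sD)=s^\theta\big(I(D)-\theta W(D)\log s\big).
\end{equation}
Hence \eqref{e:Cpsi} gives $\|\PP_D(\rho_n>\eps_n)-C_\psi I\|\le C(s^\theta-1)$. As $s\downarrow1$, the constants $C_\psi$ therefore converge to some $C_*\in[c,C]$ with the required property.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:radius}]
We first prove \eqref{e:limit}, with $Z$ from Lemma~\ref{l:Z}. In this proof constants may depend on $\max|t|$. Let $E_n$ be the event in \eqref{e:limit}. For $U\in\U_k$ and $n>k$, let $p_n(U)$ be the conditional probability given $\F_k$ that $R_n>\eps_ne^t$ somewhere in $U$. Then
\[
\PP(E_n\mid\F_k)=\prod_{U\in\U_k}(1-p_n(U)).
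\]
We have $\eps_{n-k}/\eps_n\to e^{vk}$ as $n\to\infty$. Moreover, for $u$ in a bounded set,
\[
I(e^{vk-u}U)=e^{-\theta u}\big(Z_k(U)+\theta uW_k(U)\big),\qquad A(e^{vk-u}U)\le CA_k(U).
\]
By scaling and \eqref{e:upper}, once $n$ is large we have $p_n(U)\le CA_k(U)$ for all $U\in\U_k$.

Fix $\eta\in(0,1)$ and $\delta\in(0,\frac14)$. Call $U$ small if $e^{vk}\diam U\le\delta$. Let $k$ be so large that $t$ oscillates by at most $\eta/2$ on every small $U$, and let $t_U$ be one of its values there. For large $n$ and small $U$, the number $p_n(U)$ lies between the probabilities of $\{\rho_{n-k}>\eps_{n-k}\}$ in the two domains $e^{vk-t_U\pm\eta}U$. Choose $\delta$ small enough in terms of $\eta$. Then, for small $U$, \eqref{e:upper2} gives $p_n(U)\le\eta$, and Theorem~\ref{t:sharp} gives
\[
\limsup_{n\to\infty}\Big|p_n(U)-C_*\int_Ue^{-\theta t}\,dZ_k\Big|\le C\big(\eta A_k(U)+W_k(U)\big).
\]
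We sum over $U$, using the summable bound $CA_k(U)$ to exchange limit and sum. We also use that $|\prod(1-p_i)-e^{-\sum p_i}|\le\sum p_i^2$ for $p_i\in[0,1]$. On the event that $X_k\ge0$ everywhere, we find
\[
\limsup_{n\to\infty}\Big|\PP(E_n\mid\F_k)-\exp\Big(-C_*\int e^{-\theta t}\,dZ_k\Big)\Big|\le C\big(\eta A_k(D)+W_k(D)+B_k(\delta)\big).
\]
By Lemmas~\ref{l:Z} and~\ref{l:large}, as $k\to\infty$ this event has probability tending to one, and the right-hand side tends to $C\eta Z(D)$ in probability. The left-hand side is at most one. Taking expectations, and letting $k\to\infty$ and then $\eta\downarrow0$, proves \eqref{e:limit}.

The transformation rule for $Z$ is part of Lemma~\ref{l:Z}. The tail \eqref{e:tail} is Theorem~\ref{t:sharp} applied to $e^{-y}D$, combined with \eqref{e:scaling}.

It remains to show that $p_0=\PP_D(Z(D)=0)$ vanishes. By the transformation rule, $p_0$ does not depend on $D$. By \eqref{e:limit} and \eqref{e:tail}, $p_0<1$. For $U\in\U_1$, let $W^U_k$, $Z^U_k$ and $Z^U$ be the measures of the cascade started from $U$. Then
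\[
Z_{k+1}(U)=e^{\theta v}\big(Z_k^U(U)-\theta vW^U_k(U)\big)\longrightarrow e^{\theta v}Z^U(U).
\]
Since $Z_k$ is eventually non-negative, $Z(D)\ge e^{\theta v}Z^U(U)$ for every $U\in\U_1$. These cascades are conditionally independent, and by (A1) there are at least two of them. So $p_0\le p_0^2$, and $p_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $0<Z(D)<\infty$, the function $y\mapsto\E\exp(-C_*Z(D)e^{-\theta y})$ is a continuous distribution function on $\R$. By Theorem~\ref{t:radius}, $\PP(\rho_n<\eps_ne^y)$ converges to it, and the convergence is then uniform in $y$. If $\eps\downarrow0$ and $n-m_\eps$ stays bounded, \eqref{e:centering} gives
\[
\log\frac\eps{\eps_n}=v(n-m_\eps)-\frac3{2\theta}\log v+o(1).
\]
As $\{M(\eps)<n\}=\{\rho_n<\eps\}$, the claimed limit holds uniformly over $|n-m_\eps|\le a$, for every $a$. Monotonicity in $n$ extends it to all $n$, and tightness follows.
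\end{proof}

\section{Proofs of the ballot estimates}\label{s:ballot}

\subsection{The upper bounds}
The first proof is the standard splitting of the walk into three parts, as in \cite{AS10}.

\begin{proof}[Proof of Lemma~\ref{l:ballot1}]
We may assume $m\ge8$. Let $p=\lfloor m/8\rfloor$. By \eqref{e:kozlov}, the condition on the first $p$ steps has probability at most $C\br{x-\beta}m^{-1/2}$. The last $p$ steps must satisfy $X_m-X_{m-i}\le y+1-\beta'$ for all $i\le p$. By \eqref{e:kozlov} for the walk $-X$, this has probability at most $C\br{y-\beta'}m^{-1/2}$. Given both groups of steps, the sum of the other $m-2p$ steps must fall in a prescribed interval of length one. By the Berry--Esseen theorem this has probability at most $Cm^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ballot2}(a)]
We use the Markov property at time $j$ and apply Lemma~\ref{l:ballot1} to both parts.

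If $j\le n/4$, the event $G\cap\{X_j\in[y,y+1]\}$ has probability at most $C_K\br x\br y^2j^{-3/2}n^{-3/2}$. If $j\ge3n/4$, the event $G\cap\{X_j-b_n+K\in[y,y+1]\}$ has probability at most $C_K\br x\br y^2n^{-3/2}(n-j)^{-3/2}$. In both cases we sum over the integers $0\le y\le K+d_j^{1/7}$, and obtain $C_K\br xn^{-3/2}d_j^{-15/14}$.

If $n/4<j<3n/4$, we keep only the barrier at zero and the condition on $X_n$. The event $G\cap\{X_j\in[y,y+1]\}$ then has probability at most $C_K\br x\br y^2b_nn^{-3}$. The sum over $0\le y\le b_n+n^{1/7}$ is at most $C_K\br xn^{-3/2}\,b_nn^{-15/14}$. This suffices because $15/14>21/20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ballot2}(b)]
If $d>n/8$, the claim follows from $\Q(B)\le\Q(B)^{1/2}$. Otherwise, condition on the first $d$ and the last $d$ of the variables $\omega_1,\dots,\omega_n$. Let $\xi$ and $\xi'$ be the sums of the corresponding steps. The remaining walk has $n-2d\ge3n/4$ steps, starts at $x+\xi$ and stays non-negative. During its last eighth it stays above $b_n-K$, and it ends in $[b_n-K-\xi',b_n+c_0-\xi']$. By Lemma~\ref{l:ballot1}, the conditional probability of $G$ is at most
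\[
C_K\br x(1+|\xi|)(1+|\xi'|)\,n^{-3/2}.
\]
The product $(1+|\xi|)(1+|\xi'|)$ has $L^2$ norm at most $Cd$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The asymptotic formula}
We use the following consequence of \cite[Lemma 2.3]{Ai13}, valid for a centered non-lattice walk with finite variance. Let $g\colon[0,\infty)\to[0,\infty)$ be continuous with compact support. There is $\Lambda_0(g)\in[0,\infty)$, positive unless $g\equiv0$, such that if $\alpha_m\to\frac12$ and $y_m=o(\sqrt m)$, then
\begin{equation}\label{e:aidekon}
m^{3/2}\,\Q_0\Big[g(X_m-y);\ \min_{k\le m}X_k\ge0,\ \min_{\alpha_mm\le k\le m}X_k\ge y\Big]\longrightarrow\Lambda_0(g),
\end{equation}
uniformly in $y\in[0,y_m]$. We only have to move the starting point.

\begin{proof}[Proof of Lemma~\ref{l:ballot2}(c)]
Let $\tau$ be the first time at which $X$ attains its minimum over $[0,n-L]$. On the event under consideration, $X_\tau\in[0,x]$. In particular $\tau<n/2$ once $b_n-K>x$.

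Fix $j$. On $\{\tau=j\}$, the first $j$ steps satisfy the $j$-th event in \eqref{e:renewal}, and the walk $X_{j+\cdot}-X_j$ stays non-negative. We apply \eqref{e:aidekon} to this walk, with $m=n-L-j$, $y=b_n-K-X_j$ and $g=\varphi(\cdot-K)$. After multiplication by $n^{3/2}$, the contribution of $\{\tau=j\}$ converges to $\Lambda_0(g)$ times the $j$-th term of \eqref{e:renewal}.

To control large values of $\tau$, we split at time $j$ as in the proof of (a), now with $X_j\in[0,x]$. After multiplication by $n^{3/2}$, the contribution of $\{\tau>J\}$ is at most
\[
C_{x,K,\varphi}\Big(\sum_{j>J}j^{-3/2}+b_nn^{-1/2}\Big)
\]
for large $n$. Letting $n\to\infty$ and then $J\to\infty$ shows that the limit exists and equals $\Lambda_0(g)h_0(x)$. Since $h_0$ is a positive multiple of $h$, this is the claim.
\end{proof}

\end{document}
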